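\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wperp}{\langle\omega\rangle^\perp}

\title[An averaging proof of the orthonormal Mizohata--Takeuchi inequality]{The orthonormal Mizohata--Takeuchi inequality by averaging over rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Mizohata--Takeuchi inequality for orthonormal systems on the sphere due to Bennett, Bez, Guti\'errez, Nakamura and Oliveira. An average over the orthogonal group removes both the weight and the set of directions from the problem, leaving a substitution in one real variable. The same argument gives their refined three-dimensional inequality in every dimension $n\geq 3$, and without its additional orthogonality hypothesis.
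\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weighted extension inequalities}
Geometric optics predicts that the energy of a monochromatic wave is carried along straight lines. Weighted $L^2$ inequalities offer one way of testing this prediction. The wave is modelled by the \textit{extension operator}
$$
\widehat{g\dd\sigma}(x):=\int_{\Sph}e^{-2\pi i x\cdot\xi}g(\xi)\,\dd\sigma(\xi),
$$
with $\sigma$ the surface measure of the unit sphere in $\R^n$, and the lines enter through the \textit{X-ray transform}
$$
Xw(\omega,v):=\int_{\R}w(v+t\omega)\,\dd t,\qquad \omega\in\Sph,\quad v\in\wperp,
$$
of a weight $w$. The Mizohata--Takeuchi conjecture proposed that
\begin{equation}\label{MT}
\int_{\R^n}|\widehat{g\dd\sigma}|^2w\lesssim\|Xw\|_\infty\|g\|_2^2
\end{equation}
for $w\geq 0$. This holds for radial weights \cite{BRV, CS}, but Cairo \cite{Cairo} disproved it in general. For weights supported in a large ball, see \cite{CIW} for bounds that lose a power of the radius, and \cite{CGKOZZ} for recent examples exhibiting a power loss.

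\subsection{Weighted extension inequalities and orthonormal systems}
Following the work of Frank, Lewin, Lieb and Seiringer \cite{FLLS} and of Frank and Sabin \cite{FS} on orthonormal inputs, Bennett, Bez, Guti\'errez, Nakamura and Oliveira \cite{BBGNO} found a true relative of \eqref{MT}. It concerns an orthonormal sequence $(g_j)$, and measures $Xw$ in $L^2$ over the lines with directions in $K^\diamond$. Here $K=\bigcup_j\supp(g_j)$, and $K^\diamond$ consists of the geodesic midpoints of pairs in $K$.

Our purpose is to give a simpler proof of that theorem. We state it in the slightly stronger form that the proof delivers. For $\xi,\eta\in\Sph$ with $\xi\neq-\eta$ let
$$
m(\xi,\eta):=\frac{\xi+\eta}{|\xi+\eta|}
$$
be the midpoint of the shorter arc joining them, and set
$$
E:=\bigcup_j\{m(\xi,\eta):\xi,\eta\in\supp(g_j),\ \xi\neq-\eta\},\qquad D:=\sup_j\,\diam(\supp(g_j)).
$$
Diameters are euclidean, so $D\leq 2$. The set $E$ is a countable union of compact sets, and so is Borel.

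\begin{theorem}\label{main}
Let $(g_j)$ be orthonormal in $L^2(\Sph)$, and let $w\in L^1(\R^n)$ be real or complex valued. Then
\begin{equation}\label{mainineq}
\sum_j\left|\int_{\R^n}|\widehat{g_j\dd\sigma}|^2w\right|^2\leq C\int_E\int_{\wperp}|Xw(\omega,v)|^2\,\dd v\,\dd\sigma(\omega),
\end{equation}
where $C=1$ if $n\geq 3$, and $C=(1-D^2/4)^{-1/2}$ if $n=2$ and $D<2$.
\end{theorem}

Integrability of $w$ serves only to give meaning to the two sides; see Remark \ref{weights}. Since
$$
E\subseteq K^*:=\bigcup_j\supp(g_j)^\diamond\subseteq K^\diamond,
$$
Theorem \ref{main} contains \cite[Theorem 1.1]{BBGNO}, with the same constant $1$ for $n\geq 3$. This includes the case $n=2$: if $K$ lies in a closed set $A$ with no antipodal pair, then $D\leq\diam(A)<2$ by compactness. It also contains \cite[Theorem 1.2]{BBGNO}, which reaches the set $K^*$ when $n=3$ under the further assumption that $g_j$ is orthogonal to $\overline{g_k(-\cdot)}$ for $j\neq k$.

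The proof in \cite{BBGNO}, which is the only one we know of, passes through a Schatten norm to a pointwise bound for a convolution of measures by an adjoint Radon transform. The work lies in that bound. It is obtained from two successive nonlinear changes of variables on the sphere, each of them two-to-one, using jacobians computed in \cite{BGNO}. The refinement to $K^*$ has a separate and longer proof, based on a spherical Wigner transform and a Moyal identity for it.

We replace these calculations by a symmetry argument. Neither $w$ nor $E$ has any symmetry. However, once Bessel's inequality and Plancherel's theorem have been applied, they enter both sides only through the single function $\mathbf{1}_E(\omega)|\widehat{w}(z)|^2$, and both sides are \textit{linear} in this function. It may therefore be averaged over rotations, after which it depends on $|z|$ alone. For $n\geq 3$, all that is left is the fact that a cap $\{\eta\in\Sph:|\eta-\xi|<r\}$ has no more area than a ball of radius $r$ in $\R^{n-1}$. When $n=3$ and $r\leq 2$ the two areas are equal, by a theorem of Archimedes.

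\subsection{Contextual remarks}
The first and last steps of our argument come from \cite{BBGNO}. The first is the elementary half of the Hilbert--Schmidt reduction made there. We phrase it as Bessel's inequality for tensor products, as in the usual proof of the classical Moyal identity \cite{Folland}, and this keeps track of the individual supports at no cost. The last is the Fourier slice theorem. The description of a pair of frequencies by its midpoint and chord also underlies the Wigner distributions of \cite{WAF, BGNO}; see Tierney \cite{Tierney} for a recent adaptation to curves, including orthonormal inequalities.

The formula in the middle step (Lemma \ref{chord}) is not new either. It is implicit in the proof of \cite[Lemma 2.1]{BBGNO}, it is a form of the two-point spherical Blaschke--Petkantschin formula (see, for example, \cite{HT}), and it contains the familiar expression for $\sigma*\sigma$ found in \cite{Foschi, COS}. Identifying a measure by its invariance is a standard device of integral geometry \cite{SW}; see \cite{HS} for measures on pairs of points of the sphere. What we add is the observation that this device disposes of the geometric part of the theorem, together with the resulting improvement in the set of directions. None of the results cited here is used in the proof.

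\vspace{2mm}
\noindent\textbf{The structure of the paper.} Section \ref{Sect:proof} contains the whole proof of Theorem \ref{main}. Section \ref{Sect:obs} discusses its hypotheses and constants. We treat only the sphere, and do not revisit the results of \cite{BBGNO} for other hypersurfaces.

\section{The averaging approach}\label{Sect:proof}

Let $\Omega:=\bigcup_j\supp(g_j)\times\supp(g_j)$ and $\widehat{w}(z):=\int_{\R^n} e^{-2\pi ix\cdot z}w(x)\,\dd x$. By Fubini's theorem,
$$
\int_{\R^n}|\widehat{g_j\dd\sigma}|^2w=\iint_\Omega\widehat{w}(\xi-\eta)\,g_j(\xi)\overline{g_j(\eta)}\,\dd\sigma(\eta)\,\dd\sigma(\xi).
$$
The functions $\overline{g_j(\xi)}g_j(\eta)$ vanish off $\Omega$ and have inner products $|\langle g_j,g_k\rangle|^2=\delta_{jk}$. Bessel's inequality in $L^2(\Omega)$ therefore gives
\begin{equation}\label{bessel}
\sum_j\left|\int_{\R^n}|\widehat{g_j\dd\sigma}|^2w\right|^2\leq\iint_\Omega|\widehat{w}(\xi-\eta)|^2\,\dd\sigma(\eta)\,\dd\sigma(\xi).
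\end{equation}
We estimate the right-hand side with the next lemma. In reading it, note that the chord $\xi-\eta$ is perpendicular to $m(\xi,\eta)$, and that the antipodal pairs form a null set.

\begin{lemma}[Midpoints and chords]\label{chord}
Let $n\geq 2$, and let $F(\omega,z)$ be a nonnegative Borel function of $\omega\in\Sph$ and $z\in\wperp$. Then
$$
\int_{\Sph}\int_{\Sph}F(m(\xi,\eta),\xi-\eta)\,\dd\sigma(\eta)\,\dd\sigma(\xi)
=\int_{\Sph}\int_{\wperp\cap B(0,2)}F(\omega,z)\Bigl(1-\frac{|z|^2}{4}\Bigr)^{\frac{n-3}{2}}\dd z\,\dd\sigma(\omega).
$$
\end{lemma}

\begin{proof}
Any $U\in O(n)$ preserves $\sigma$, satisfies $m(U\xi,U\eta)=Um(\xi,\eta)$, and maps $\wperp$ isometrically onto $\langle U\omega\rangle^\perp$. So neither side changes when $F(\omega,z)$ is replaced by $F(U\omega,Uz)$. By Tonelli's theorem we may then replace $F$ by its average $\int_{O(n)}F(U\omega,Uz)\,\dd U$ with respect to Haar probability measure. As $O(n)$ acts transitively on orthonormal pairs of vectors, this average has the form $f(|z|)$.

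For such a function the two inner integrals already agree. Indeed, let $\theta$ be the angle between $\xi$ and $\eta$, and put $r=|\xi-\eta|=2\sin\frac{\theta}{2}$. Then $\sin\theta=r\cos\frac{\theta}{2}$ and $\dd r=\cos\frac{\theta}{2}\,\dd\theta$, so
\begin{align*}
\int_{\Sph}f(|\xi-\eta|)\,\dd\sigma(\eta)
&=|\mathbb{S}^{n-2}|\int_0^\pi f\bigl(2\sin\tfrac{\theta}{2}\bigr)\sin^{n-2}\theta\,\dd\theta\\
&=|\mathbb{S}^{n-2}|\int_0^2f(r)\Bigl(1-\frac{r^2}{4}\Bigr)^{\frac{n-3}{2}}r^{n-2}\,\dd r,
\end{align*}
where $|\mathbb{S}^0|=2$. This is the integral in $z$, written in polar coordinates.
\end{proof}

Now take
$$
F(\omega,z)=\mathbf{1}_E(\omega)\mathbf{1}_{\{|z|\leq D\}}|\widehat{w}(z)|^2.
$$
By the definitions of $E$ and $D$, we have $F(m(\xi,\eta),\xi-\eta)=|\widehat{w}(\xi-\eta)|^2$ for every non-antipodal pair $(\xi,\eta)\in\Omega$. By the definition of $C$, we have $(1-|z|^2/4)^{(n-3)/2}\leq C$ for $|z|<D$. Hence \eqref{bessel} and Lemma \ref{chord} give
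$$
\sum_j\left|\int_{\R^n}|\widehat{g_j\dd\sigma}|^2w\right|^2\leq C\int_E\int_{\wperp}|\widehat{w}(z)|^2\,\dd z\,\dd\sigma(\omega).
$$
Finally, writing $x=v+t\omega$ in the definition of $\widehat{w}$ shows that
$$
\widehat{w}(z)=\int_{\wperp}e^{-2\pi iv\cdot z}Xw(\omega,v)\,\dd v\qquad\text{for }z\in\wperp,
$$
and so \eqref{mainineq} follows from Plancherel's theorem on $\wperp$. This proves Theorem \ref{main}.\qed

\section{Observations on the hypotheses and constants}\label{Sect:obs}

\begin{remark}[Non-integrable weights]\label{weights}
For measurable $w$ let $w_N:=w\mathbf{1}_{\{x:\,|x|+|w(x)|\leq N\}}$, which is integrable. Applying Theorem \ref{main} to $w_N$ and using monotone convergence extends \eqref{mainineq} to every $w\geq 0$. Suppose next that $w$ is signed or complex, and that the right-hand side of \eqref{mainineq} is finite for $|w|$. Then each $|\widehat{g_j\dd\sigma}|^2w$ is integrable, and \eqref{mainineq} passes from $w_N$ to $w$ by dominated convergence, taking finitely many $j$ at a time.
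\end{remark}

\begin{remark}[Sharpness]\label{sharp}
Let $\widehat{w}$ be a nonzero, real, radial test function. The operator on $L^2(\Sph)$ with kernel $\widehat{w}(\xi-\eta)$ is self-adjoint and Hilbert--Schmidt, and we take $(g_j)$ to be an orthonormal basis of its eigenfunctions. The left-hand side of \eqref{mainineq} is then the sum of the squared eigenvalues, that is, the squared $L^2$ norm of the kernel. By Lemma \ref{chord} this equals
$$
\int_{\Sph}\int_{\wperp\cap B(0,2)}|\widehat{w}(z)|^2\Bigl(1-\frac{|z|^2}{4}\Bigr)^{\frac{n-3}{2}}\dd z\,\dd\sigma(\omega).
$$
The integral on the right of \eqref{mainineq} is at most $\int_{\Sph}\int_{\wperp}|\widehat{w}(z)|^2\,\dd z\,\dd\sigma(\omega)$. Supporting $\widehat{w}$ in $\{|z|<\varepsilon\}$ and letting $\varepsilon\to0$ shows that the constant $1$ is best possible for every $n\geq 3$. Supporting it instead in $\{2-\varepsilon<|z|<2\}$ shows that, when $n=2$, no finite constant serves for all orthonormal sequences and all signed weights.
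\end{remark}

\begin{remark}[Nonnegative weights in the plane]
If $n=2$ and $w\geq 0$, then \eqref{mainineq} holds with $C=18$ and no condition on the supports. To see this, partition the circle into arcs $A_1,A_2,A_3$ of equal length, and let $\Omega':=\Omega\cap\bigcup_k(A_k\times A_k)$. Since $|\widehat{g\dd\sigma}|^2\leq 3\sum_k|\widehat{\mathbf{1}_{A_k}g\dd\sigma}|^2$, for integrable $w\geq 0$ we have
$$
0\leq\int_{\R^2}|\widehat{g_j\dd\sigma}|^2w\leq 3\iint_{\Omega}\mathbf{1}_{\Omega'}(\xi,\eta)\,\widehat{w}(\xi-\eta)\,g_j(\xi)\overline{g_j(\eta)}\,\dd\sigma(\eta)\,\dd\sigma(\xi).
$$
Thus \eqref{bessel} holds with $\Omega'$ in place of $\Omega$ and an extra factor of $9$. On $\Omega'$ we have $|\xi-\eta|\leq\sqrt{3}$, so the rest of the proof applies with $\sqrt{3}$ in place of $D$, and contributes a factor of $2$.
\end{remark}

\end{document}
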